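# Rational singularities of flag Hilbert schemes of planar curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which relative flag Hilbert schemes of a generically smooth family of complex curves on a smooth surface have rational singularities. The special fibres, the type of the flag and the dimension of the smooth base are arbitrary. For a smooth surface fibred over a curve, the answer is one linear inequality in the spectrum of each fibre. All the flag Hilbert schemes of a family have rational singularities exactly when its fibres are nodal. For the standard smoothing of a node, the singularities are toric in every characteristic.

&nbsp;

Let $X/B$ be a family of curves and let $m.=(m=m_1>\dots>m_k>0)$. The flag Hilbert scheme $\operatorname{Hilb}_{m.}(X/B)$ parametrizes chains $Z_1\supset\dots\supset Z_k$ of subschemes of a fibre, of lengths $m_1,\dots,m_k$. When the fibres are smooth it is a fibre product of symmetric powers. Their exponents are the *gaps* $d_j=m_j-m_{j+1}$, where $m_{k+1}=0$.

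For the family $xy=t$, Ran [R] showed that $\operatorname{Hilb}_m(X/B)$ is smooth and that the full flag Hilbert scheme is a normal local complete intersection; see also Lee [L]. For arbitrary planar fibres, $\operatorname{Hilb}_m(X/B)$ is a flat local complete intersection over $B$ [AIK, BGS, Rk]. For versal families it is smooth [Sh], and so is $\operatorname{Hilb}_{m,m-1}(X/B)$ [Ki, Fe]. On a surface, rational singularities have been established for some special flags, such as $(m,2)$ [RS]. Our aim is to decide, for all flags and all planar singularities, when $\operatorname{Hilb}_{m.}(X/B)$ has rational singularities. This property includes being normal and Cohen–Macaulay.

The answer is simplest when $X$ is a smooth surface and $B$ is a curve. Let $\alpha_1\le\alpha_2\le\cdots$ be the jumping numbers less than $1$ of a fibre $X_b$, repeated according to multiplicity and followed by $1$'s. For a reduced fibre these are the spectral numbers less than $1$ of its singular points. We prove (Theorem 6) that

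$$
\operatorname{Hilb}_{m.}(X/B)\text{ has rational singularities over }b
\iff \sum_{j=1}^k\sum_{i=1}^{d_j}(1-\alpha_i)<1 .
$$

Nodes contribute nothing to the sum. So in Ran's setting every flag Hilbert scheme has rational singularities, although most are not local complete intersections (Corollary 7). For a fibre with one cusp, the condition is $k\le5$. For a reduced fibre with one singular point, all the schemes $\operatorname{Hilb}_m(X/B)$ have rational singularities exactly when the Milnor number is at most $8$ (Corollary 3). Over a base of any dimension there is a similar inequality for each divisor over $B$.

We first treat ordinary Hilbert schemes and their fibre products, by semistable reduction. We then study pairs of subschemes, and pass to longer flags by inversion of adjunction. For pairs we use the recent theorem of Sempliner and Yang on commuting matrices [SY]. That theorem is not needed when $d_1=\dots=d_{k-1}=1$, nor for the toric description at a node (Theorem 8).

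Except in Theorem 8 we work over $\mathbb C$. Let $B$ be a smooth variety and $S$ a smooth quasi-projective surface. Let $X\subset S\times B$ be a divisor, flat and surjective over $B$, with smooth generic fibre. Special fibres may be nonreduced. A smooth quasi-projective surface $X$ mapping onto a smooth curve is of this form: take $S=X$ and embed $X$ as the graph. Put

$$
H=\operatorname{Hilb}_{m.}(X/B),\qquad P=\operatorname{Hilb}_{d_1}(X/B)\times_B\dots\times_B\operatorname{Hilb}_{d_k}(X/B).
$$

Both have proper cycle maps to $\Sigma=\prod_j\operatorname{Sym}^{d_j}S\times B$; for $H$ we use the cycles $[Z_j]-[Z_{j+1}]$. They share a smooth open subset $H^\circ$ of dimension $m+\dim B$, on which the $m$ points are distinct and lie in the smooth locus of $X/B$.

For a rational top form $\theta$ and a divisorial valuation $v=c\cdot\operatorname{ord}_D$, put $a(v,\theta)=c(1+\operatorname{ord}_D\theta)$. This number is unchanged when $v$ is extended, and $\theta$ pulled back, to a finite extension of the function field. We say that $\theta$ is *of the first kind* on a reduced equidimensional scheme $Y$ if it is regular on a resolution of $Y$. Equivalently, $a(v,\theta)>0$ for all $v$ with a centre on $Y$. By Kempf's criterion [KM, 5.12], $Y$ has rational singularities if and only if it is Cohen–Macaulay and all local sections of $\omega_Y$ are of the first kind. If $\theta$ generates $\omega_Y$ at the centre of $v$, then $a(v,\theta)$ is the log discrepancy $A_Y(v)$.

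Write $S^{[n]}$ for the Hilbert scheme of $S$. By Briançon's theorem [Br], the subschemes supported at a given point form an irreducible subvariety of dimension $n-1$, whose general member is curvilinear.

Near the support of a point of $\Sigma$, choose an equation $F$ of $X$ and generators $\eta$ of $\omega_S$ and $\beta$ of $\omega_B$. Then $\rho=\eta/dF$ generates $\omega_{X/B}$. The form $\eta(p_1)\wedge\dots\wedge\eta(p_n)$ extends to a generator $\operatorname{vol}_n$ of the canonical bundle of $S^{[n]}$ [Be]. Choose functions $\gamma_1,\dots,\gamma_n$ giving a local frame of the tautological bundle, whose fibre at $Z$ is $\mathcal O_Z$. For reduced $Z=\{p_1,\dots,p_n\}$ put $\Delta(Z)=\det(\gamma_i(p_l))$. If $F|_Z=\sum f_i\gamma_i$, then $f_1,\dots,f_n$ are equations for $\operatorname{Hilb}_n(X/B)$ in $S^{[n]}\times B$. Along their zero locus $dF(p_l)=\sum_i\gamma_i(p_l)\,df_i$, so we have the residue formula

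$$
\frac{\operatorname{vol}_n\wedge\beta}{df_1\wedge\dots\wedge df_n}=\pm\Delta(Z)\,\rho(p_1)\wedge\dots\wedge\rho(p_n)\wedge\beta. \tag{1}
$$

Briançon's theorem shows that the fibres of $\operatorname{Hilb}_n(X/B)$ over $B$ have dimension at most $n$. Hence $P$ is a flat local complete intersection over $B$. Its generic fibre is smooth, so $P$ is reduced and $H^\circ$ is dense in it. By (1), $\omega_{P/B}$ is the product of the determinants of the $k$ tautological bundles attached to $\omega_{X/B}$. On the locus of subschemes of an affine open set $U\subset X$, it is therefore generated by the forms

$$
\theta=\prod_{j=1}^k\det\big(\omega_{j,i}(p_{j,l})\big)_{1\le i,l\le d_j},\qquad \omega_{j,i}\in H^0(U,\omega_{X/B}). \tag{2}
$$

This description is compatible with base change.

Now let $E$ be a prime divisor over $B$, that is, on a smooth variety with a birational morphism to $B$. Let $R$ be its valuation ring, $t$ a uniformizer, $\kappa$ the residue field, and $A(E)=A_B(\operatorname{ord}_E)$. For sufficiently divisible $N$, put $R'=R[s]/(s^N-t)$ and $X'=X_{R'}$. Semistable reduction [KKMS] gives a resolution $g:Y\to X'$ which is an isomorphism on generic fibres, and whose special fibre $Y_0$ is reduced with simple normal crossings. The sheaf

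$$\mathcal Q=\omega_{X'/R'}/g_*\omega_{Y/R'}$$

is killed by a power of $s$. Define integers $e_1\ge e_2\ge\dots\ge0$ by

$$
\#\{i:e_i>l\}=\dim_\kappa\big(s^l\mathcal Q/s^{l+1}\mathcal Q\big)\qquad(l\ge0), \tag{3}
$$

where a sheaf with one-dimensional support counts as infinite-dimensional. Put

$$
\epsilon_i(E)=e_i/N,\qquad \sigma(E)=\sum_{j=1}^k\sum_{i=1}^{d_j}\epsilon_i(E).
$$

The first theorem shows in particular that these numbers do not depend on the choices.

**Theorem 1.** *Let $v$ range over the divisorial valuations centred on $P$ whose restriction to $\mathbb C(B)$ is a positive multiple of $\operatorname{ord}_E$. Then*

$$\min_v\frac{A_P(v)}{v(t)}=A(E)-\sigma(E).$$

*Consequently, $P$ has rational singularities if and only if $\sigma(E)<A(E)$ for every prime divisor $E$ over $B$.*

*Proof.* Let $Y^m$ be the fibre power over $R'$. Its generic fibre is finite and surjective over that of $P$. By properness of $g$ and of the cycle map, the valuations in question are the restrictions of the divisorial valuations centred on the special fibre $Y_0^m$. We work with the latter.

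Let $\theta'$ be a section of $\omega_{Y/R'}^{\boxtimes m}$ near the centre of $v$. We claim that

$$
a(v,\theta'\wedge\beta)\ge A(E)\,v(t). \tag{4}
$$

Indeed, $\omega_{Y/R'}$ is locally generated by a form $dx/x$. Also, $\beta$ is a unit times $t^{A(E)}\frac{ds}{s}\wedge\frac{du_2}{u_2}\wedge\cdots$, for suitable units $u_i$ of $R$. A wedge product of logarithmic differentials has at most a simple pole along any divisor, which gives (4). Since $Y^m/R'$ is smooth at the generic points of $Y_0^m$, equality holds if $v$ is the order along a component of $Y_0^m$ on which $\theta'$ does not vanish identically.

Choose an affine open set $U\subset X_R$ containing the generic points of the supports of the sheaves in (3), and the $m$ images of the centre of $v$. Put

$$V=H^0(U_{R'},\omega_{X'/R'}),\qquad V_0=H^0(g^{-1}U_{R'},\omega_{Y/R'})\subset V.$$

The module $V/V_0$ is killed by a power of $s$, so it is a direct sum of cyclic $R'$-modules. By (3), the $d$ largest summands have lengths $e_1,\dots,e_d$. Moreover, $A_P(v)$ is the minimum of $a(v,\theta\wedge\beta)$ over the forms (2) with all $\omega_{j,i}\in V$.

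Suppose $\omega_1,\dots,\omega_d\in V$ are independent, and let $L$ be their span. Then $L/(L\cap V_0)$ is a submodule of $V/V_0$ with $d$ generators, so its length is at most $e_1+\dots+e_d$. Hence $s^{e_1+\dots+e_d}\omega_1\wedge\dots\wedge\omega_d$ is a multiple of a wedge product of elements of $V_0$. It follows that $s^{N\sigma(E)}\theta$ is regular on $(g^{-1}U_{R'})^m$ for every $\theta$ in (2). Now (4) gives $A_P(v)\ge(A(E)-\sigma(E))v(t)$.

To see that the bound is attained, fix such a $U$ and let $d=\max d_j$. For those $i\le d$ with $e_i>0$, let $\omega_i\in V$ lift generators of distinct cyclic summands of lengths $e_i$. The elements $s^{e_i}\omega_i$ are independent in $V_0/sV_0$. Indeed, if $\sum c_is^{e_i}\omega_i\in sV_0$, then $\sum c_is^{e_i-1}\omega_i\in V_0$, so $s$ divides every $c_i$. The space $V_0/sV_0$ is infinite-dimensional. We can therefore choose the remaining $\omega_i$ in $V_0$ so that $s^{e_1}\omega_1,\dots,s^{e_d}\omega_d$ are independent modulo $s$.

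Their restrictions to $Y_0$ are then independent over $\kappa$. So if $\theta$ is formed with $\omega_{j,i}=\omega_i$, the section $s^{N\sigma(E)}\theta$ is nonzero on some component of $Y_0^m$. The order along this component attains the bound.

Finally, a divisorial valuation centred on $P$ restricts to a divisorial or trivial valuation of $\mathbb C(B)$. In the trivial case its centre lies in the smooth generic fibre, so $A_P(v)>0$. Kempf's criterion gives the last assertion. ∎

Suppose next that $X$ is a smooth surface and $B$ a curve. The divisors over $B$ are the points $b$, and $A(b)=1$. The multiplier ideal $\mathcal J(\lambda X_b)$ consists of the functions $h$ with $v(h)+A_X(v)>\lambda v(t)$ for all $v$. The nondecreasing sequence $\alpha_i\in(0,1]$ is defined by

$$\#\{i:\alpha_i\le\lambda\}=\operatorname{colength}\mathcal J(\lambda X_b)\qquad(0\le\lambda<1),$$

where the colength may be infinite. In particular $\alpha_1$ is the log canonical threshold of $X_b$.

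**Theorem 2.** *For a smooth surface $X$ over a curve $B$, we have $\epsilon_i(b)=1-\alpha_i$. Put $\sigma=\sum_{i=1}^m(1-\alpha_i)$. Then $\operatorname{Hilb}_m(X/B)$ has rational singularities along its fibre over $b$ if and only if $\sigma<1$. If $X_b$ is reduced, it is log canonical there if and only if $\sigma\le1$, and in that case the log canonical threshold of the fibre is $1-\sigma$.*

*Proof.* Locally $\omega_{X'/R'}=\bigoplus_{l=0}^{N-1}s^l\mathcal O_X\rho$. The subsheaf $g_*\omega_{Y/R'}$ consists of the sections $\phi$ for which $\phi\wedge ds$ is of the first kind. It is stable under the Galois group of $R'/R$, so it respects the decomposition. We have

$$s^lh\rho\wedge ds=\tfrac1N\,s^{l+1-N}h\,\rho\wedge dt,$$

and $\rho\wedge dt$ generates $\omega_X$. This form is therefore of the first kind exactly when $h$ lies in $\mathcal J_l=\mathcal J((1-\frac{l+1}N)X_b)$.

Thus $\mathcal Q=\bigoplus_l s^l(\mathcal O_X/\mathcal J_l)\rho$. Multiplication by $s$ maps each summand onto the next, and the last summand is zero. So (3) becomes

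$$\#\{i:e_i\ge l+1\}=\#\{i:N(1-\alpha_i)\ge l+1\}.$$

The numbers $N\alpha_i$ are integers for sufficiently divisible $N$, so $e_i=N(1-\alpha_i)$.

If $X_b$ is reduced, the subschemes meeting its singular locus form a set of dimension less than $m$. Hence $\operatorname{Hilb}_m(X/B)$ is normal along the fibre. The remaining assertions follow from Theorem 1 with $k=1$. ∎

*Remark 2.1.* The numbers $\epsilon_i$ are local versions of the elementary exponents of [EFM]. Their sum is the local analogue of Chai's base change conductor [Cha]. For an isolated singularity of $X\to B$, the $\alpha_i<1$ are its spectral numbers less than $1$, by work of Varchenko and Budur (see [Bu]). The sum of all the $1-\alpha_i$ is the spectral genus of [EF]. The identity $\epsilon_i=1-\alpha_i$ belongs to this known circle of ideas. Theorem 1 is parallel to the result of Halle and Nicaise that the base change conductor is the pole of the motivic zeta function of an abelian variety [HN].

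**Corollary 3.** *In the setting of Theorem 2, suppose that $X_b$ is reduced and has exactly one singular point, of Milnor number $\mu$. Then $\operatorname{Hilb}_m(X/B)$ has rational singularities over $b$ for every $m$ if and only if $\mu\le8$.*

*Proof.* Suppose the singularity is not simple. Then $\mu\ge9$, and in suitable coordinates $t\in(x,y)^4$ or $t\in(x^2,y)^3$. The monomial valuations of weights $(1,1)$ and $(1,2)$ bound $(\alpha_1,\alpha_2,\alpha_3)$ above by $(\frac12,\frac34,\frac34)$ and $(\frac12,\frac23,\frac56)$, respectively. In both cases $\sigma\ge1$ for $m=3$.

For a simple singularity the spectral numbers are $\frac12+n_i/h$, where the $n_i$ are the exponents of the root system and $h$ is its Coxeter number. This gives:

| type | $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\sum_i(1-\alpha_i)$ | $\dfrac{\lfloor n^2/4\rfloor}{2n+2}$ | $\dfrac{\lfloor (n-1)^2/4\rfloor}{2n-2}$ | $\dfrac23$ | $\dfrac79$ | $\dfrac{14}{15}$ |

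The entry is less than $1$ exactly when the subscript is at most $8$. ∎

We turn to flags. We will use the fact that the chains of subschemes of prescribed lengths, supported at a given point of a curve or surface, form a connected set. For full chains this follows by induction, because the ideals of colength one in an ideal $I$ form the projective space $\mathbb P(I/\mathfrak mI)$. The general case follows since every chain can be refined to a full one. In particular, the fibres of $H\to\Sigma$ are connected.

Let $C_d$ be the scheme of pairs of commuting $d\times d$ matrices. It is irreducible of dimension $d^2+d$, by Motzkin and Taussky. We use two further results.

- The scheme $C_d$ is normal and Cohen–Macaulay [SY, Theorem 1.2].
- The pairs of commuting nilpotent matrices form an irreducible variety of dimension $d^2-1$ [Ba].

**Lemma 4.** *Let $0\le a<n$ and $d=n-a$. Let $T$ be the Hilbert scheme of pairs $Z\supset Z'$ in $S$, of lengths $n$ and $a$.*

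*(i) $T$ is irreducible, normal and Cohen–Macaulay, of dimension $2n$.*

*(ii) Let $\Gamma$ be the normalized closure of the graph of the rational map $T\dashrightarrow S^{[d]}$ given by $W=Z\setminus Z'$. Then $\Gamma\to T$ is an isomorphism away from a subset of codimension at least two in $\Gamma$.*

*(iii) The sheaf $\omega_\Gamma$ is invertible, with local generator*

$$\frac{\Delta(Z')\Delta(W)}{\Delta(Z)}\operatorname{vol}_n .$$

The irreducibility in (i) is due to [GRS].

*Proof.* A finite subset of $S$ has a neighbourhood with an étale map to $\mathbb A^2$ that is injective on the subset. So for the local assertions we may take $S=\mathbb A^2$.

(i) Let $I\subset I'$ be the ideals of $Z$ and $Z'$, and let $T^+\to T$ be the frame bundle of $M=I'/I$. Multiplication by $x$ and $y$ defines a map $T^+\to C_d$. We show that it is smooth.

Let $\tilde\Lambda\to\Lambda$ be a surjection of Artin local algebras. Suppose we are given $I\subset I'$ over $\Lambda$ and a flat lift $\tilde M$ of $M$. We work in the local rings $\tilde{\mathcal O}\to\mathcal O$ at each point of $Z$ separately. By the Hilbert–Burch theorem and its form for deformations [Ha, §8], there is an $(r+1)\times r$ matrix $\phi$ whose maximal minors identify $\operatorname{coker}\phi$ with $I'$. For any lift $\tilde\phi$, the minors identify $\operatorname{coker}\tilde\phi$ with an ideal $\tilde I'$ having flat quotient.

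Lift the surjection $u:\mathcal O^{r+1}\to M$ to $\tilde u:\tilde{\mathcal O}^{r+1}\to\tilde M$. Since $\tilde M$ is flat, $\ker\tilde u$ maps onto $\ker u$. So we may choose $\tilde\phi$ with $\tilde u\tilde\phi=0$. The kernel of the induced surjection $\tilde I'\to\tilde M$ is then the required lift of $I$.

Hence $T$ is normal and Cohen–Macaulay. It is proper over $\operatorname{Sym}^aS\times\operatorname{Sym}^dS$ with nonempty connected fibres. So it is connected, and therefore irreducible. The open set where $Z$ is reduced has dimension $2n$.

(ii) On the open set of cyclic modules in $C_d$, the annihilator defines a morphism to $S^{[d]}$. Let $G$ be the closure of its graph. The scheme $T^+$ is smooth over both $T$ and $C_d$, and closures commute with flat base change. So it suffices to show that the pairs $(M,W)\in G$ with $M$ not cyclic form a set of dimension at most $d^2+d-2$.

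For every $(M,W)\in G$, the ideal of $W$ kills $M$, and $M$ and $W$ have the same cycle, since both conditions are closed. Fix a cycle with $r$ points in its support. By [Ba] and [Br], the $M$ and the $W$ with this cycle form irreducible varieties of dimensions $d^2-r$ and $d-r$. Letting the cycle vary, we find that the pairs with $M$ not cyclic and $W$ not curvilinear have dimension at most

$$2r+(d^2-r-1)+(d-r-1)=d^2+d-2.$$

If $W$ is curvilinear, then $\mathcal O_W\cong\mathbb C[z]/(\chi)$, and $M$ is given by one matrix with characteristic polynomial $\chi$. The nonregular matrices of this kind have dimension at most $d^2-d-2$. Adding $2d$ for the choice of $W$ gives the same bound.

(iii) On $\Gamma$ we have $W\subset Z$. The determinant $\delta$ of the bundle map $\mathcal O_Z\to\mathcal O_{Z'}\oplus\mathcal O_W$ equals $\pm\Delta(Z)/(\Delta(Z')\Delta(W))$. We must show that $\delta$ and $\operatorname{vol}_n$ have the same divisor. By (ii), we may ignore subsets of codimension two in $T$.

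Consider the pairs supported at a given point, of lengths $l\ge l'$. If $l'\in\{0,1,l\}$, they have dimension $l-1$. Otherwise they form a proper closed subset of an irreducible variety of dimension $(l-1)+(l'-1)\le2l-3$. So for $l\ge3$ they have dimension at most $2l-4$. It follows that, outside codimension two, $Z$ is reduced except for at most one point of length two.

If $Z'$ and $W$ are disjoint, then $T\to S^{[n]}$ is étale and $\delta$ is a unit. Otherwise, up to étale maps and a smooth factor, $T\to S^{[n]}$ is the double cover of $S^{[2]}$ by the blowup of the diagonal of $S^2$. There both $\operatorname{vol}_n$ and $\delta$ vanish to order one along the exceptional divisor. ∎

Longer flag schemes may have components that do not meet $H^\circ$. We exclude them with the following form of Kollár–Shokurov inversion of adjunction.

**Lemma 5.** *Let $Y$ be a normal variety and $f=(f_1,\dots,f_c):Y\to\mathbb A^c$ a morphism. Let $K$ be a component of $f^{-1}(0)$ such that $f$ is smooth at its generic point $\xi$. Let $\Omega$ be a rational top form on $Y$ such that $-\operatorname{div}\Omega$ is effective and does not contain $\xi$.*

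*Suppose that the residue $\Omega/df$ is of the first kind on $K$. Then $K$ is open in $f^{-1}(0)$, and $\Omega$ is of the first kind on a neighbourhood of $K$.*

*Proof.* We use induction on $c$, the case $c=0$ being trivial. Let $G$ be the component of $\{f_1=0\}$ through $\xi$, and let $\nu:\bar G\to G$ be its normalization. Then $-\operatorname{div}(\Omega/f_1)=G+D$, where $D$ is effective and does not contain $\xi$.

Let $\Omega_1$ be the residue of $\Omega/f_1$ on $\bar G$. The divisor $-\operatorname{div}\Omega_1$ is the different of $D$, which is effective [Ko, §4.1]. By induction, the closure $\bar K$ of $\xi$ in $\bar G$ is open in $\nu^{-1}f^{-1}(0)$, and $\Omega_1$ is of the first kind near $\bar K$.

Take a log resolution $g:\tilde Y\to Y$ of $G+D$. Write the polar set of $g^*(\Omega/f_1)$ as $\tilde G\cup\Pi$, where $\tilde G$ is the strict transform of $G$ and $\Pi$ is the union of the other components. The connectedness theorem [KM, 5.48] says that, since $G+D$ is effective, this polar set meets every fibre of $g$ in a connected set.

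Let $\bar z\in\bar K$ and $z=\nu(\bar z)$. The pullback of $\Omega_1$ to $\tilde G$ has poles along $\tilde G\cap\Pi$. So the fibre of $\tilde G\to\bar G$ over $\bar z$ misses $\Pi$. It is therefore open and closed in $(\tilde G\cup\Pi)\cap g^{-1}(z)$, and hence equal to this set. We conclude that $\nu^{-1}(K)=\bar K$ and $K\cap g(\Pi)=\emptyset$.

Away from $g(\Pi)$, the form $g^*\Omega$ is regular and $\{f_1=0\}=G$. On this open set, the complement of $K$ in $f^{-1}(0)$ is the image under $\nu$ of the closed set $\nu^{-1}f^{-1}(0)\setminus\bar K$, so it is closed. ∎

**Theorem 6.** *For every flag type $m.$, the following are equivalent.*

*(a) $\operatorname{Hilb}_{m.}(X/B)$ has rational singularities.*

*(b) $\operatorname{Hilb}_{d_1}(X/B)\times_B\dots\times_B\operatorname{Hilb}_{d_k}(X/B)$ has rational singularities.*

*(c) $\sum_{j=1}^k\sum_{i=1}^{d_j}\epsilon_i(E)<A(E)$ for every prime divisor $E$ over $B$.*

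*If $X$ is a smooth surface and $B$ a curve, they hold if and only if every fibre satisfies $\sum_{j=1}^k\sum_{i=1}^{d_j}(1-\alpha_i)<1$.*

*Proof.* By Theorems 1 and 2, it remains to prove that (a) and (b) are equivalent. Let $T_j$ be the scheme of pairs $Z_j\supset Z_j'$ in $S$ of lengths $m_j$ and $m_{j+1}$. Let $\Gamma_j$ and $W_j$ be as in Lemma 4, and consider

$$
\pi:\ \mathbf\Gamma=\Gamma_1\times\dots\times\Gamma_k\times B\longrightarrow\mathbf T=T_1\times\dots\times T_k\times B .
$$

The variety $\mathbf T$ is normal and Cohen–Macaulay. The fibres of $\pi$ are connected, by Zariski's main theorem. By Lemma 4(ii), $\pi_*\omega_{\mathbf\Gamma}=\omega_{\mathbf T}$.

The subscheme $H\subset\mathbf T$ is defined by $Z_j'=Z_{j+1}$ for $j<k$ and by $F|_{Z_1}=0$. Locally, these conditions are

$$c=2(m_2+\dots+m_k)+m$$

equations $f=(f_1,\dots,f_c)$. We take differences of local coordinates on the smooth varieties $S^{[m_{j+1}]}$, followed by the equations used in (1). Since $\dim\mathbf T-c=m+\dim B$, the map $f$ is smooth along $H^\circ$.

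Let $\Omega$ be the product of $\beta$ and the generators in Lemma 4(iii), using the same frame for $Z_j'$ and $Z_{j+1}$. We compute its residue on $H^\circ$. The residue along $Z_j'=Z_{j+1}$ removes the factor $\operatorname{vol}_{m_{j+1}}$, up to a unit. The factors $\Delta(Z_j')/\Delta(Z_j)$ telescope to $1/\Delta(Z_1)$. This cancels against the determinant in (1). Hence

$$
\Omega/df=u\prod_{j=1}^k\Delta(W_j)\;\rho(p_1)\wedge\dots\wedge\rho(p_m)\wedge\beta, \tag{5}
$$

where $u$ is a local unit on $\mathbf T$. Thus $\Omega/df$ is a unit times the pullback of a generator of $\omega_P$ under the morphism

$$q=(W_1,\dots,W_k):\ \pi^{-1}(H)\longrightarrow P.$$

Assume (b). The morphism $q$ is the identity on $H^\circ$, so $\Omega/df$ is of the first kind on the closure of $H^\circ$ in $\mathbf\Gamma$. By Lemma 5, applied locally to each component, this closure is open in $\pi^{-1}(H)$. Since $\pi$ is proper and surjective with connected fibres, the closure $H_1$ of $H^\circ$ in $H$ is open in $H$.

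The images of $H_1$ and $P$ in $\Sigma$ both equal the closure of the image of $H^\circ$. The image of $P$ consists of all tuples of cycles supported on a fibre of $X/B$, so it contains the image of $H$. Thus the open and closed set $H_1$ meets every nonempty fibre of $H\to\Sigma$. These fibres are connected, so $H_1=H$. It also follows that $H^\circ$ is dense in $\pi^{-1}(H)$.

In particular $f$ is a regular sequence on $\mathbf T$. So $H$ is Cohen–Macaulay and reduced, and the residue identifies $\omega_{\mathbf T}|_H$ with $\omega_H$ locally. A local section of $\omega_{\mathbf T}$ becomes a regular multiple of $\Omega$ on $\mathbf\Gamma$. Its residue is therefore of the first kind on $\pi^{-1}(H)_{\rm red}$, which is proper and birational over $H$. Kempf's criterion gives (a).

Conversely, assume (a). Then $H$ is normal, so $H_1$ is open in $H$. It has codimension $c$ in $\mathbf T$, so residues of sections of $\omega_{\mathbf T}$ are sections of $\omega_{H_1}$.

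Work over a small open subset of $\Sigma$. Form the determinants $\Delta(W_j)$ from arbitrary functions on an affine open subset of $S$ containing the supports, without requiring them to be frames. The resulting forms $\prod_j\Delta(W_j)\,\rho(p_1)\wedge\dots\wedge\rho(p_m)\wedge\beta$ generate $\omega_P$ over this subset. The corresponding $\Omega$ are local sections of $\pi_*\omega_{\mathbf\Gamma}=\omega_{\mathbf T}$, and (5) still holds. So these generators of $\omega_P$ are sections of $\omega_{H_1}$, and are of the first kind on $H_1$.

Both $H_1$ and $P$ are proper over $\Sigma$ and contain $H^\circ$ as a dense open set. They therefore have a common resolution, and the generators are of the first kind on $P$. This gives (b). ∎

*Remark 6.1.* The criterion does not depend on the order of the gaps, although the scheme $H$ does. For a smooth surface over a curve, the full flag scheme of length $m$ has rational singularities over $b$ exactly when $\operatorname{lct}(X,X_b)>1-1/m$. For a fibre whose only singularity is a cusp, $\alpha_1=5/6$ and $\alpha_i=1$ for $i>1$, which gives the condition $k\le5$.

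**Corollary 7.** *(i) The schemes $\operatorname{Hilb}_{m.}(X/B)$ have rational singularities for all $m.$ if and only if all fibres of $X/B$ are at worst nodal.*

*(ii) Suppose that $X/B$ has a singular fibre and that $\operatorname{Hilb}_{m.}(X/B)$ has rational singularities. If $d_1=\dots=d_{k-1}=1$, it is a local complete intersection. Otherwise it is not Gorenstein.*

*Proof.* (i) If the fibres are nodal, the singularities of $X'$ have the form $xy=s^n$. These are rational, so $\mathcal Q=0$ for every $E$, and Theorem 6 applies.

Conversely, let $E$ be the divisor obtained by blowing up a closed point $b\in B$. The full flags give $m\epsilon_1(E)<A(E)$ for all $m$, so $\mathcal Q=0$. Then $X'$ is normal by Kempf's criterion, and $g$ is an isomorphism over the generic points of the special fibre $X_b\otimes\kappa$. This fibre is therefore reduced.

The generator $\rho$ is a section of $\omega_{Y/R'}$, so it has at most simple poles on the normalization of the fibre. On a branch of a plane curve, the pole order of $\rho$ is twice the $\delta$-invariant of the branch plus its intersection number with the other branches. So only nodes can occur.

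(ii) If $d_1=\dots=d_{k-1}=1$, then $\mathbf T$ is smooth [Che]. We saw that $H$ is cut out of it by a regular sequence.

Suppose $d_j\ge2$ for some $j<k$, and let $\mathfrak m$ be the ideal of a singular point of a fibre. Choose a flag whose ideals at this point are $\mathfrak m^2$ for $Z_1,\dots,Z_j$ and $\mathfrak m$ for $Z_{j+1},\dots,Z_k$, and which is reduced elsewhere. Étale locally at this flag, $H$ is the fibre product of $\operatorname{Hilb}_{3,1}(X/B)$ and $m-3$ copies of $X$. So it is flat over $\operatorname{Hilb}_{3,1}(X/B)$. The latter is the universal subscheme, which is flat over $\operatorname{Hilb}_3(X/B)$ with the non-Gorenstein fibre $\operatorname{Spec}\mathcal O/\mathfrak m^2$. Hence $H$ is not Gorenstein. ∎

For the family studied in [R] we can give equations for all the singularities, in any characteristic.

**Theorem 8.** *Let $\mathfrak k$ be any algebraically closed field, and let $X/B$ be the family $xy=t$ over $\mathfrak k$. Let $L_k$ be the affine scheme defined by*

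$$
b_jc_j=t\quad(1\le j\le k),\qquad \xi_jb_{j+1}=\zeta_jb_j,\quad \zeta_jc_{j+1}=\xi_jc_j\quad(1\le j<k).
$$

*Then $L_k$ is a normal Cohen–Macaulay toric variety. Every completed local ring of $\operatorname{Hilb}_{m.}(X/B)$ at a closed point is isomorphic to one of $L_k$, after adjoining power series variables to both. In particular, $\operatorname{Hilb}_{m.}(X/B)$ is normal and Cohen–Macaulay for every $m.$.*

*Proof.* We have $L_1=\mathbb A^2$. The scheme $L_2$ is defined by the $2\times2$ minors of

$$\begin{pmatrix}\xi_1&b_1&c_2\\ \zeta_1&b_2&c_1\end{pmatrix},$$

so it is Cohen–Macaulay of dimension $4$. For $k\ge2$, the scheme $L_k$ is cut out of $L_2^{k-1}$ by $2(k-2)$ equations. So all its components have dimension at least $2k$.

The two linear equations on $(\xi_j,\zeta_j)$ have rank one unless $(b_j,c_j)=(b_{j+1},c_{j+1})=(0,0)$. The open set where no pair $(b_j,c_j)$ vanishes is thus a line bundle over a smooth irreducible variety, and has dimension $2k$. If exactly $z$ pairs vanish, in $r\ge1$ maximal runs of consecutive indices, the stratum has dimension

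$$(k-z)+(k-1)+(z-r)\le2k-2.$$

Hence $L_k$ is irreducible, Cohen–Macaulay and normal. Its equations are binomial, so the dense torus on which all coordinates are nonzero acts on it.

Now consider a flag. Smooth points of the fibre contribute smooth factors to its deformation space. So we need only consider a chain $I_1\subset\dots\subset I_k\subset I_{k+1}=\mathcal O$ at the node, with equalities allowed. For an Artin local algebra $\Lambda$ and $t\in\mathfrak m_\Lambda$, put $\mathcal O_\Lambda=\Lambda[[x,y]]/(xy-t)$. For $b,c\in\Lambda$ with $bc=t$, define the $\mathcal O_\Lambda$-module

$$
M(b,c)=\Lambda[[x]]e_0\oplus\Lambda[[y]]e_{-1},\qquad ye_0=be_{-1},\quad xe_{-1}=ce_0 .
$$

The two relations give a presentation of it, and $M(1,t)=\mathcal O_\Lambda$. By [R, Theorem 1], every ideal of finite colength in $\mathcal O_{\mathfrak k}$ is isomorphic to $M(1,0)$ or $M(0,0)$.

These modules are versal (compare [Fa]): every flat lift of $M(b,c)$ along a small extension, with kernel $(\varepsilon)$, is of the same form for some lifts of $b,c,e_0,e_{-1}$. This is clear if $b$ is a unit, since the module is then free. If $b,c\in\mathfrak m_\Lambda$, arbitrary lifts satisfy

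$$ye_0-be_{-1}=\varepsilon w,\qquad xe_{-1}-ce_0=\varepsilon w',\qquad w,w'\in M(0,0).$$

Hence $(t-bc)e_0=\varepsilon xw$, which forces $t=bc$ and $w\in\mathfrak k[[y]]e_{-1}$. We can absorb $w$ into the lifts of $b$ and $e_0$ without affecting the second relation. The same argument removes $w'$.

Put $e_n=x^ne_0$ and $e_{-1-n}=y^ne_{-1}$ for $n\ge0$. The assignment

$$e_0\mapsto\sum_{n\in\mathbb Z}\xi^{(n)}e_n,\qquad e_{-1}\mapsto\sum_{n\in\mathbb Z}\zeta^{(n)}e_{n-1}$$

defines a homomorphism $M(b,c)\to M(b',c')$ exactly when

$$
\zeta^{(n)}=c\xi^{(n)}\ (n>0),\qquad \xi^{(n)}=b\zeta^{(n)}\ (n<0),\qquad \xi^{(0)}b'=\zeta^{(0)}b,\quad \zeta^{(0)}c'=\xi^{(0)}c. \tag{6}
$$

If $(b',c')=(1,t)$, the last two equations reduce to $\xi^{(0)}=b\zeta^{(0)}$.

Present the given flag as a chain of homomorphisms

$$M(b_1,c_1)\to\dots\to M(b_k,c_k)\to M(1,t),$$

and let $\mathcal F$ be the functor of deformations of $t$, the $b_j,c_j$ and the homomorphisms. By (6), $\mathcal F(\Lambda)=\hat L_k(\Lambda)\times(V\otimes\mathfrak m_\Lambda)$. Here $\hat L_k$ is the completion of $L_k$ at a point, and $V$ is the vector space of free coefficients.

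The deformed homomorphisms are injective with flat cokernels, because they are injective modulo $\mathfrak m_\Lambda$. So $\mathcal F$ maps to the deformation functor $\hat H$ of the flag. By versality this map is formally smooth.

Choose a finite-dimensional subspace $V_0\subset V$ such that $\hat L_k\times\hat V_0\to\hat H$ is still onto on tangent spaces. This map is also formally smooth. Indeed, along a small extension we can lift to $\mathcal F$, project $V$ onto $V_0$, and correct the resulting error by a tangent vector. This gives the asserted isomorphism of completed local rings. ∎

*Remark 9.* The proof of Theorem 6 uses characteristic zero throughout, and in positive characteristic we have treated only the node. Also, failure of the inequality does not imply failure of normality. For example, $\operatorname{Hilb}_m(X/B)$ is a normal local complete intersection whenever the fibres are reduced. We have not classified the flag Hilbert schemes that are normal without having rational singularities.

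&nbsp;
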